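\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb{E}}

\title{A short proof of an upper bound on the\\ rainbow Tur\'an number of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{rainbow Tur\'an number} of a graph $F$ is the largest number of edges in a properly edge-colored $n$-vertex graph in which every copy of $F$ repeats a color. Ergemlidze, Gy\H{o}ri and Methuku proved that for the path with $k+1$ edges this number is below $\left(\frac{9k}{7}+2\right)n$.

We give a short averaging proof of their theorem, which yields the stronger bound $kn$.
\end{abstract}

\section{Introduction}

The \emph{Tur\'an number} $ex(n,F)$ is the largest size of an $F$-free graph on $n$ vertices. An edge-coloring is \emph{proper} if edges sharing a vertex receive distinct colors, and a subgraph is \emph{rainbow} if no color appears on it twice. The \emph{rainbow Tur\'an number} $ex^{*}(n,F)$ is the largest size of an $n$-vertex graph that can be properly edge-colored so that no copy of $F$ is rainbow. Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV} proved that the two numbers agree asymptotically when $F$ is not bipartite, and they asked for the asymptotics of $ex^{*}(n,F)$ when $F$ is a path.

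We write $P_k$ for the path of length $k$, that is, with $k$ edges. The Erd\H{o}s--Gallai theorem \cite{ErdGallai} states that $ex(n,P_{k+1})\le \frac{k}{2}n$. The rainbow Tur\'an number is larger: for fixed $k\ge2$, Johnston and Rombach \cite{JR} showed that $ex^{*}(n,P_{k+1})\ge\frac{k+1}{2}n-O(1)$. This is conjectured to be tight, and Halfpap \cite{Halfpap} confirmed it for $P_5$. For regular host graphs, Wilson \cite{Wilson}, extending work of Buci\'c, Frederickson, M\"uyesser, Pokrovskiy and Yepremyan \cite{BFMPY}, proved that degree $d$ forces a rainbow path of length $d-o(d)$.

For arbitrary host graphs, Johnston, Palmer and Sarkar \cite{JPS} obtained $ex^{*}(n,P_{k+1})\le\left\lceil\frac{3k+1}{2}\right\rceil n$. The best general upper bound we are aware of is the following.

\begin{thm}[Ergemlidze, Gy\H{o}ri and Methuku \cite{EGM}]
\label{old_thm}
For all positive integers $n$ and $k$,
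$$ex^{*}(n,P_{k+1})<\left(\frac{9k}{7}+2\right)n.$$
\end{thm}

Their proof rotates a longest rainbow path to produce many possible endpoints, finds a matching among these endpoints, deletes it, and applies induction. We replace all of these steps by one averaging argument, which proves more.

\begin{thm}
\label{main_thm}
Let $G$ be a properly edge-colored graph with $e(G)$ edges, and let $\ell(v)$ be the maximum length of a rainbow path starting at the vertex $v$. Then
$$e(G)\le\sum_{v\in V(G)}\ell(v).$$
In particular, $ex^{*}(n,P_{k+1})\le kn$ for all positive integers $n$ and $k$.
\end{thm}

Since $kn<\left(\frac{9k}{7}+2\right)n$, Theorem \ref{old_thm} follows at once.

\vspace{2mm}

\textbf{Overview of the proof and organization.} Keep each vertex and each color with probability $p$, and consider the longest surviving rainbow path from a given vertex $v$. As $p$ goes from $0$ to $1$, its expected length grows from $0$ to $\ell(v)$. We show that every edge of $G$ contributes at least $1$ to the total growth over all $v$.

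The idea comes from the recent proof of the Erd\H{o}s--S\'os conjecture discovered by GPT-6 Astra (see Riordan and Scott \cite{RS} and Wood \cite{Wood}), which exposes the vertices in a random order and exchanges the two ends of an edge. The closest argument is the one for paths in Eulerian oriented graphs presented by Mubayi and Verstra\"ete \cite[Section 3]{MV}, which also works with the longest path starting at each vertex. What we add is to expose the colors together with the vertices. An edge then requires two elements, a vertex and a color, and Claim \ref{pair} deals with this. We also use the classical Margulis--Russo formula \cite{Margulis,Russo}, and include its proof.

Section \ref{basic} sets up the notation and proves the only fact about paths that we need. Section \ref{influences} contains two estimates that hold for any increasing set function, and Section \ref{counting} combines the three claims.

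\section{Proof of Theorem \ref{main_thm}}

Let $V$ be the vertex set of $G$, and let $c(uv)$ be the color of the edge $uv$. Let $C$ be the set of colors used, which we take to be disjoint from $V$, and put $X=V\cup C$.

\subsection{Notation and a basic claim}
\label{basic}

\begin{definition}
For $v\in V$ and $S\subseteq X$, let $f_v(S)$ be the maximum length of a rainbow path that starts at $v$ and has all its other vertices and all its colors in $S$. (The path consisting of $v$ alone is allowed.)
\end{definition}

The function $f_v$ is increasing with respect to inclusion, with $f_v(\emptyset)=0$ and $f_v(X)=\ell(v)$.

\begin{definition}
For $0\le p\le1$, let $S_p$ be a random subset of $X$ containing each element independently with probability $p$. The \emph{influence} of a set $Y\subseteq X$ on $f_v$ is
$$I_v(Y)=\E\big[f_v(S_p\cup Y)-f_v(S_p\setminus Y)\big].$$
We abbreviate $I_v(\{x\})$ to $I_v(x)$ and $I_v(\{x,y\})$ to $I_v(x,y)$.
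\end{definition}

Each influence is a polynomial in $p$, and it is nonnegative because $f_v$ is increasing.

\begin{claim}
\label{edge}
If $uv$ is an edge of color $c$, then $I_v(u,c)+I_u(v,c)\ge2$.
\end{claim}

\begin{proof}
Let $S\subseteq X$. A path from $v$ attaining $f_v(S\setminus\{u,c\})$ uses neither the vertex $u$ nor the color $c$. Placing the edge $uv$ in front of it gives a rainbow path from $u$ whose other vertices and colors lie in $S\cup\{v,c\}$. This proves the first of the inequalities
\begin{align*}
f_u(S\cup\{v,c\})&\ge f_v(S\setminus\{u,c\})+1,\\
f_v(S\cup\{u,c\})&\ge f_u(S\setminus\{v,c\})+1,
\end{align*}
and the second follows by exchanging $u$ and $v$. Add them, put $S=S_p$, and take expectations.
\end{proof}

\subsection{Estimating the influences}
\label{influences}

First we compare the influence of a pair with the influences of its two elements.

\begin{claim}
\label{pair}
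For every $v\in V$ and all distinct $x,y\in X$,
$$I_v(x)+I_v(y)\ge2\min\{p,1-p\}\,I_v(x,y).$$
\end{claim}

\begin{proof}
Let $T=S_p\setminus\{x,y\}$, and let $a_0,a_x,a_y,a_{xy}$ be the expected values of $f_v$ at $T$, $T\cup\{x\}$, $T\cup\{y\}$ and $T\cup\{x,y\}$, respectively. Conditioning on whether $y\in S_p$ in the first line, and on whether $x\in S_p$ in the second, we get
\begin{align*}
I_v(x)&=(1-p)(a_x-a_0)+p\,(a_{xy}-a_y),\\
I_v(y)&=(1-p)(a_y-a_0)+p\,(a_{xy}-a_x).
\end{align*}
The four differences of $a$'s are nonnegative, and their sum is $2(a_{xy}-a_0)=2I_v(x,y)$. Each has coefficient at least $\min\{p,1-p\}$, so the claim follows.
\end{proof}

The next claim is the Margulis--Russo formula in integrated form.

\begin{claim}
\label{total}
For every $v\in V$,
$$\int_0^1\sum_{x\in X}I_v(x)\,dp=\ell(v).$$
\end{claim}

\begin{proof}
Let $S$ contain each $x\in X$ independently with its own probability $p_x$. Then $\E f_v(S)$ is a polynomial in these probabilities. As a function of a single $p_x$ it is affine, with slope $\E[f_v(S\cup\{x\})-f_v(S\setminus\{x\})]$. Setting every $p_x$ equal to $p$, the chain rule gives
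$$\frac{d}{dp}\,\E f_v(S_p)=\sum_{x\in X}I_v(x).$$
Hence the integral equals $f_v(X)-f_v(\emptyset)=\ell(v)$.
\end{proof}

\subsection{Counting the edges}
\label{counting}

Fix $v\in V$. Since the coloring is proper, the pairs $\{u,c(uv)\}$, where $u$ runs over the neighborhood $N(v)$, are pairwise disjoint. Influences are nonnegative, so Claim \ref{pair} gives
$$\sum_{x\in X}I_v(x)\ge2\min\{p,1-p\}\sum_{u\in N(v)}I_v\big(u,c(uv)\big).$$
Now sum over $v$. Each edge contributes two terms on the right, one for each of its ends, and by Claim \ref{edge} these add up to at least $2$. Therefore
\begin{equation}
\label{key}
\sum_{v\in V}\sum_{x\in X}I_v(x)\ge4\min\{p,1-p\}\,e(G).
\end{equation}
Integrating over $0\le p\le1$, and using Claim \ref{total} and $\int_0^1\min\{p,1-p\}\,dp=\frac14$, we obtain
$$\sum_{v\in V}\ell(v)\ge e(G).$$
If $G$ has $n$ vertices and no rainbow $P_{k+1}$, then $\ell(v)\le k$ for every $v$, so $e(G)\le kn$. This proves Theorem \ref{main_thm}, and with it Theorem \ref{old_thm}. \qed

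\vspace{2mm}

\textbf{Remark.} The authors of \cite{EGM} raised the problem of finding an upper bound below $kn$. The proof above does give the strict inequality $ex^{*}(n,P_{k+1})<kn$. Indeed, if $e(G)>0$, then both sides of \eqref{key} are continuous on $[0,1]$, but only the left side is a polynomial, so \eqref{key} is strict on some interval. We do not obtain a bound of the form $(1-\varepsilon)kn$ with a fixed $\varepsilon>0$, and Theorem \ref{main_thm} is about a factor of two away from the lower bound of \cite{JR}.

\begin{thebibliography}{99}

\bibitem{BFMPY}
M. Buci\'c, B. Frederickson, A. M\"uyesser, A. Pokrovskiy and L. Yepremyan. Towards Graham's rearrangement conjecture via rainbow paths. arXiv:2503.01825 (2025).

\bibitem{ErdGallai}
P. Erd\H{o}s and T. Gallai. On maximal paths and circuits of graphs. \emph{Acta Mathematica Academiae Scientiarum Hungaricae} (1959) \textbf{10}, 337--356.

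\bibitem{EGM}
B. Ergemlidze, E. Gy\H{o}ri and A. Methuku. On the rainbow Tur\'an number of paths. \emph{The Electronic Journal of Combinatorics} (2019) \textbf{26(1)}, P1.17.

\bibitem{Halfpap}
A. Halfpap. The rainbow Tur\'an number of $P_5$. \emph{Australasian Journal of Combinatorics} (2023) \textbf{87(3)}, 403--422.

\bibitem{JPS}
D. Johnston, C. Palmer and A. Sarkar. Rainbow Tur\'an problems for paths and forests of stars. \emph{The Electronic Journal of Combinatorics} (2017) \textbf{24(1)}, P1.34.

\bibitem{JR}
D. Johnston and P. Rombach. Lower bounds for rainbow Tur\'an numbers of paths and other trees. \emph{Australasian Journal of Combinatorics} (2020) \textbf{78(1)}, 61--72.

\bibitem{KMSV}
P. Keevash, D. Mubayi, B. Sudakov and J. Verstra\"ete. Rainbow Tur\'an problems. \emph{Combinatorics, Probability and Computing} (2007) \textbf{16}, 109--126.

\bibitem{Margulis}
G. A. Margulis. Probabilistic characteristics of graphs with large connectivity. \emph{Problemy Peredachi Informatsii} (1974) \textbf{10(2)}, 101--108.

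\bibitem{MV}
D. Mubayi and J. Verstra\"ete. Erd\H{o}s--S\'os for digraphs. arXiv:2609.10987 (2026).

\bibitem{RS}
O. Riordan and A. Scott. A short proof of the Erd\H{o}s--S\'os conjecture. arXiv:2609.15893 (2026).

\bibitem{Russo}
L. Russo. On the critical percolation probabilities. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} (1981) \textbf{56}, 229--237.

\bibitem{Wilson}
C. Wilson. Rainbow paths in directed graphs. arXiv:2609.06706 (2026).

\bibitem{Wood}
D. R. Wood. The Erd\H{o}s--S\'os theorem. arXiv:2609.17877 (2026).

\end{thebibliography}

\end{document}
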